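\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
\textbf{Charged Scalar Self-Mass for Any Mass and Expansion History}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}
We compute the renormalized one loop self-mass of a charged scalar with
arbitrary mass and curvature coupling on an arbitrary spatially flat
cosmological background. This extends results previously obtained for massless
scalars on de Sitter. For homogeneous fields the effective field equation
reduces to an ordinary differential equation. We solve it on de Sitter, for
general mass, in two gauges, and find that the late time exponents depend on
the gauge. We then obtain in closed form the order $e^2$ corrections to the
three exponents with which a condensate relaxes, as measured by the gauge
invariant operator $\varphi^*\varphi$. For a massless scalar, the curvature
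coupling that freezes the mode function in the simplest gauge leaves the
condensate part of $\varphi^*\varphi$ decaying as $a^{-e^2/4\pi^2}$. For a
heavy scalar, both the frequency and the damping rate acquire corrections of
order $e^2\sqrt{mH}$.

\section{Introduction}

Part of the mass of a charged particle resides in its electromagnetic field.
In an expanding universe this part depends on the expansion rate, and on the
other charges that the expansion has created. Such effects are summarized by
the self-mass-squared $M^2(x;x')$, which enters the linearized effective field
equation,
\begin{equation}
\partial_\mu\bigl(\sqrt{-g}\,g^{\mu\nu}\partial_\nu\varphi\bigr)
-\sqrt{-g}\,(m^2+\xi R)\varphi-\int d^4x'\,M^2(x;x')\varphi(x')=0\;.
\end{equation}
During inflation a small correction to this equation has many $e$-foldings in
which to act, and it can change the power of the scale factor with which the
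field redshifts.

Kahya and Woodard computed $M^2(x;x')$ at one loop in scalar quantum
electrodynamics (SQED) on de Sitter, for massless scalars with minimal or
conformal coupling \cite{KW1}. They used a noninvariant analogue of Feynman
gauge, which we will call the simplest gauge, and also the de Sitter invariant
Feynman gauge. The on-shell singularities they met in the latter have since
been discussed in \cite{MTW}, and the covariant gauge photon propagator has
been corrected in \cite{GP}. Prokopec, Tsamis and Woodard repeated the
minimally coupled computation in Lorenz gauge \cite{PTW}. In both the simplest
gauge and Lorenz gauge, a finite renormalization of $\xi$ can be chosen to
remove the secular growth of the mode function \cite{KW2}.

Less is known for other masses and backgrounds. Higuchi and Walker treated a
general scale factor by mapping the scalar to one with a time dependent mass
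in flat space, as we also do, and found the one loop mass correction at leading
order in the WKB expansion \cite{HW}. The \emph{photon} correlators are known
at one loop in power law inflation \cite{GR}, and on de Sitter for any scalar
mass \cite{BPST}. Our first result is the scalar self-mass for any $m$, any
$\xi$ and any scale factor, with no WKB or late time approximation.

A separate difficulty is that $\varphi$ is not gauge invariant. The analogous
problem for graviton loops has been attacked by including the source and the
observer \cite{MPW,GMPW}. In SQED one can instead follow the local invariant
$\varphi^*\varphi$. Its vacuum expectation value is known at two loops in the
massless theory \cite{PTW}. Late time exponents on de Sitter have been computed
for scalar self-interactions \cite{LPSS,CGH}, and photon exchange gives related
binding energies in anti-de Sitter space \cite{FS,AMP}. Our second result is
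the set of order $e^2$ exponents of $\varphi^*\varphi$ for a homogeneous
condensate on de Sitter, as explicit functions of the mass. To our knowledge
neither result has been given before.

Section 2 gives the Feynman rules. Section 3 computes and renormalizes the
self-mass. Section 4 derives the effective equation for a homogeneous field in
two gauges and solves it on de Sitter. Section 5 obtains the gauge independent
exponents and tests them in four limits. Section 6 collects the results and
states their scope.

\section{Feynman Rules}

We work in $D$ dimensions with $ds^2=a^2(\eta)(-d\eta^2+d\vec x^{\,2})$, where
$a(\eta)$ is smooth and otherwise arbitrary. A dot means
$\partial/\partial\eta$, a prime means evaluation at $x'$, and indices are
raised with $\eta^{\mu\nu}$. We define
\begin{equation}
d\equiv D-4\;,\qquad f\equiv a^{-d/2}\;,\qquad
\mathcal H\equiv\frac{\dot a}{a}\;,\qquad \epsilon\equiv\frac{e^2}{16\pi^2}\;.
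\end{equation}
Ultraviolet divergences will be expressed through the $\overline{\rm MS}$
constant,
\begin{equation}
c\equiv\frac1{16\pi^2}\Bigl[\frac2d+\gamma_E+\ln\frac{\mu^2}{4\pi}\Bigr]\;.
\end{equation}

In terms of $\chi\equiv a^{D/2-1}\varphi$ the Lagrangian is
\begin{align}
\mathcal L&=-|(\partial_\mu+ieA_\mu)\chi|^2-V|\chi|^2
-\tfrac14a^dF_{\mu\nu}F^{\mu\nu}\;,\\
V&\equiv a^2\Bigl[m^2+\Bigl(\xi-\frac{D-2}{4(D-1)}\Bigr)R\Bigr]\;.
\end{align}
We take the quartic coupling to be of order $e^4$, so it does not enter. The
counterterms we need are
\begin{equation}
\mathcal L_{\rm ctm}=-\delta Z\bigl(|\partial_\mu\chi|^2+V|\chi|^2\bigr)
-\delta_V\,V|\chi|^2\;. \label{ctm}
\end{equation}
Both are generally covariant when written in terms of $\varphi$. We write
$M^2=(aa')^{D/2-1}\Sigma$, so that the effective equation is
$(\partial^2-V)\chi-\int\Sigma\chi=0$.

The scalar propagator $G(x;x')$ obeys $(\partial^2-V)G=i\delta^D(x-x')$. The
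state may be any homogeneous and isotropic Gaussian state of Hadamard form. For
$V=0$ the vacuum propagator is
\begin{equation}
G_0=\frac{\Gamma(\frac D2-1)}{4\pi^{D/2}\Delta x^{D-2}}\;,\qquad
\Delta x^2\equiv\|\vec x-\vec x'\|^2-(|\eta-\eta'|-i0)^2\;,
\end{equation}
and $G_0(x;x)=0$ in dimensional regularization. The Hadamard expansion is
\begin{equation}
G=G_0-\frac{V\,\Gamma(\frac d2)}{16\pi^{D/2}\Delta x^{d}}+G(x;x)+\dots\;,
\end{equation}
where the omitted terms vanish at coincidence. Expanding in $d$ gives
\begin{equation}
G(x;x)=cV+G_{\rm ren}\;,\qquad
G_{\rm ren}\equiv\lim_{x'\to x}\Bigl[G-G_0-\frac{V\ell}{16\pi^2}\Bigr]_{D=4},
\label{coinc}
\end{equation}
with $\ell\equiv\ln(\frac14\mu^2\Delta x^2)+2\gamma_E$.

The simplest gauge \cite{RPW,KW1} extends to any scale factor as
\begin{equation}
\mathcal L_{\rm GF}=-\tfrac12a^d\bigl(\partial^\mu A_\mu-d\,\mathcal HA_0\bigr)^2\;.
\end{equation}
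The terms mixing $A_0$ with $A_i$ then form a total derivative, and the photon
Lagrangian becomes
\begin{equation}
-\tfrac12a^d\,\partial_\mu A_i\,\partial^\mu A_i
+\tfrac12a^{-d}\,\partial_\mu(a^dA_0)\,\partial^\mu(a^dA_0)\;.
\end{equation}
Hence the photon propagator is
\begin{equation}
P_{\mu\nu}=ff'\bigl[(\eta_{\mu\nu}+\delta^0_\mu\delta^0_\nu)G_B
-\delta^0_\mu\delta^0_\nu G_C\bigr]\;,
\end{equation}
where $G_B$ and $G_C$ are scalar propagators with the potentials
\begin{equation}
V_B=-f\partial_0^2\frac1f=-\frac d2\dot{\mathcal H}+O(d^2)\;,\qquad
V_C=-\frac{\ddot f}{f}=\frac d2\dot{\mathcal H}+O(d^2)\;. \label{VBC}
\end{equation}
We put the photon in its conformal vacuum. Then $G_B$ and $G_C$ differ from
$G_0$ at order $d$, and the difference matters only where it multiplies a pole.

\section{$M^2(x;x')$ in the Simplest Gauge}

We evaluate the 4-point diagram first, then the diagram with two 3-point
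vertices, and finally add the counterterms. Throughout, $\delta$ stands for
$\delta^D(x-x')$, and terms that vanish at $D=4$ are dropped.

\subsection{The 4-Point Contribution}

Applying (\ref{coinc}) to the potentials (\ref{VBC}) gives
\begin{equation}
\Sigma_{\rm 4pt}=e^2P^\mu{}_\mu(x;x)\,\delta=e^2c\,(3V_B+V_C)\,\delta
=-2\epsilon\dot{\mathcal H}\,\delta\;. \label{4pt}
\end{equation}

\subsection{The 3-Point Contribution}

The cubic vertex has its flat space form when written in terms of $\chi$. The
diagram is therefore
\begin{align}
\Sigma_{\rm 3pt}=-ie^2\Bigl\{&4P^{\mu\nu}\partial_\mu\partial'_\nu G
+2(\partial_\mu P^{\mu\nu})\partial'_\nu G\nonumber\\
&+2(\partial'_\nu P^{\mu\nu})\partial_\mu G
+(\partial_\mu\partial'_\nu P^{\mu\nu})G\Bigr\}\;. \label{3pt}
\end{align}
We divide it into three parts.

\subsubsection{The main term}

Replace $P^{\mu\nu}$ by $ff'\eta^{\mu\nu}G_0$ and let no derivative act on $f$
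or $f'$. The result can be written entirely in terms of the product
$B\equiv G_0G$. Using $\partial'G_0=-\partial G_0$, $G_0(x;x)=0$ and the two
propagator equations, one finds
\begin{align}
\partial\!\cdot\!\partial'B&=G_0\,\partial\!\cdot\!\partial'G
+\partial G_0\!\cdot\!\partial'G+\partial'G_0\!\cdot\!\partial G-iG\delta\;,\\
(\partial^2-V)B&=iG\delta-2\,\partial'G_0\!\cdot\!\partial G\;,\\
(\partial'^2-V')B&=iG\delta-2\,\partial G_0\!\cdot\!\partial'G\;.
\end{align}
None of these relations requires $G$ to be translation invariant. Adding four
times the first to the other two gives
\begin{align}
\Sigma_{\rm main}&=-ie^2ff'\,\mathcal OB+e^2f^2G(x;x)\,\delta\;,\label{main}\\
\mathcal O&\equiv4\,\partial\!\cdot\!\partial'+(\partial^2-V)+(\partial'^2-V')\;.
\end{align}

The difference $B-G_0^2$ is integrable in four dimensions. We treat $G_0^2$ by
the method of \cite{OW,KW1}. First write
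\begin{equation}
\frac1{\Delta x^{2D-4}}=\frac{\partial^2}{2(D-3)d}\,\frac1{\Delta x^{2D-6}}\;.
\end{equation}
Then subtract a multiple of $\partial^2G_0-i\delta=0$ to move the pole onto the
delta function. The outcome is $B=ic\,\delta+B_{\rm ren}$, with
\begin{equation}
B_{\rm ren}=-\frac{\partial^2}{64\pi^4}\Bigl[\frac{\ell+2}{\Delta x^2}\Bigr]
+\frac{G-G_0}{4\pi^2\Delta x^2}\;. \label{Bren}
\end{equation}

\subsubsection{Derivatives of $f$}

The terms in the curly brackets of (\ref{3pt}) with one differentiated factor
of $f$ are
\begin{equation}
f'\partial^\mu f\,\bigl(2G_0\partial'_\mu G+G\partial'_\mu G_0\bigr)
+(x\leftrightarrow x')\;.
\end{equation}
Since $\partial f$ is of order $d$, we need only the pole of the parenthesis.
That comes from $G\to G_0$ and equals $\frac32ic\,\partial'_\mu\delta$. Now
\begin{equation}
\partial f\!\cdot\!\partial'\delta+\partial'f'\!\cdot\!\partial\delta
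=(\partial^2f)\,\delta=\tfrac d2\dot{\mathcal H}\,\delta+O(d^2)\;,
\end{equation}
so these terms contribute $+\frac32\epsilon\dot{\mathcal H}\delta$ to $\Sigma$.
The term with two differentiated factors is of order $d^2$ times a simple pole,
and it vanishes.

\subsubsection{Insertions of $V_B$ and $V_C$}

What remains is a single insertion of (\ref{VBC}) on the photon line. This
diagram is logarithmically divergent. Its pole can therefore be found with
constant potentials, a massless scalar and zero external momentum. The
integrand is then that of the 4-point diagram, with $\eta^{\mu\nu}$ replaced by
$-k^\mu k^\nu/k^2$. The angular average gives $-\frac14$ of (\ref{4pt}), that
is, $+\frac12\epsilon\dot{\mathcal H}\delta$.

\subsection{Renormalization}

The three multiples of $\epsilon\dot{\mathcal H}\delta$ cancel, because
$-2+\frac32+\frac12=0$. The whole primitive self-mass is thus (\ref{main}). By
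(\ref{coinc}) and (\ref{Bren}) its divergent part is
\begin{equation}
-e^2c\,ff'\,(2\partial^2+V)\,\delta\;.
\end{equation}
The counterterms (\ref{ctm}) contribute
$-\delta Z(\partial^2-V)\delta+\delta_VV\delta$, so we choose
\begin{equation}
\delta Z=-2e^2c\;,\qquad\delta_V=3e^2c\;.
\end{equation}
Using $e^2c\,(1-ff')\to\epsilon\ln(aa')$, we arrive at
\begin{align}
M^2_{\rm ren}(x;x')=aa'\Bigl\{&\frac{e^2}{16\pi^2}\ln(aa')\,
(2\partial^2+V)\,\delta^4(x-x')+e^2G_{\rm ren}\,\delta^4(x-x')\nonumber\\
&-ie^2\bigl[4\,\partial\!\cdot\!\partial'+\partial^2+\partial'^2-V-V'\bigr]
B_{\rm ren}(x;x')\Bigr\}\;. \label{Mren}
\end{align}

Both of the simplest gauge results of \cite{KW1} are special cases. The
conformally coupled one is $V=0$, $G=G_0$. For the minimally coupled one,
$V=-2a^2H^2$ and $G-G_0=-aa'H^2\ell_A/8\pi^2$, where
$\ell_A\equiv\ln(\frac14H^2\Delta x^2)+\frac12$. At separated points
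(\ref{Mren}) then gives
\begin{equation}
-iM^2_{\rm ren}=\frac{e^2aa'}{\pi^4\Delta x^6}-\frac{e^2H^4(aa')^3}{8\pi^4}
\Bigl[\frac{\ell_A}{\Delta x^2}+\frac{(2-\ell_A)\Delta\eta^2}{\Delta x^4}\Bigr]\;.
\end{equation}
This is also what one gets by carrying out the derivatives in the result of
\cite{KW1}. The local terms agree up to finite changes of $\delta Z$ and $\xi$.

\section{The Effective Field Equation in Two Gauges}

We now give the scalar a homogeneous expectation value. Write
$\chi=(\chi_1+i\chi_2)/\sqrt2$, with $\langle\chi_1\rangle=X(\eta)$ and
$\langle\chi_2\rangle=0$. This condensate carries no charge. Inside terms of
order $e^2$ we may use $\ddot X=-VX$. For the same reason $\delta Z$ affects
only the normalization of $X$, and we omit it. We assume that $\eta$ extends to
$-\infty$, where the interaction is switched on adiabatically.

Let $u(\eta,q)$ be the scalar mode functions. They obey $\ddot u+(q^2+V)u=0$
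and $u\dot u^*-\dot uu^*=i$. Define
\begin{equation}
w\equiv X\dot u-\dot Xu\;,\qquad I\equiv\int_q\frac{|u|^2}{q^2}\;,\qquad
\int_q\equiv\int_{q>q_0}\frac{d^{D-1}q}{(2\pi)^{D-1}}\;.
\end{equation}
Here $q_0$ is an infrared cutoff on loops that contain a scalar line. The
exponents we find will not depend on it. At large $q$ one has
$|u|^2=1/2q+O(q^{-3})$. Hence the divergent part of $I$ is the constant $-2c$,
the derivative $\dot I$ is finite, and
\begin{equation}
e^2\partial_0(f^2I)=e^2\dot I+4\epsilon\mathcal H\;. \label{Idot}
\end{equation}
Both gauges will involve the finite combination
\begin{equation}
U\equiv3e^2cV+e^2f^2\bigl[2VI+G(x;x)\bigr]+e^2\ddot I\;. \label{U}
\end{equation}

\subsection{Coulomb Gauge}

In the gauge $\partial_iA_i=0$ the interaction Hamiltonian density is
\begin{equation}
eA_i(\chi_1\partial_i\chi_2-\chi_2\partial_i\chi_1)
+\tfrac12(e^2A_iA_i+\delta_VV)(\chi_1^2+\chi_2^2)
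+\tfrac12e^2f^2\rho\frac1{-\nabla^2}\rho\;. \label{HC}
\end{equation}
Here $\rho=\chi_1p_2-\chi_2p_1$, and $p_a$ is the momentum conjugate to
$\chi_a$. The first term is a total derivative when $\chi_1$ is homogeneous, so
the condensate does not couple through it. The transverse modes have the
potential $V_B$, so $e^2\langle A_iA_i\rangle=2e^2cV_B=-2\epsilon\dot{\mathcal H}$.

With $P\equiv\langle p_1\rangle$, the expectation values of Hamilton's
equations are
\begin{align}
\dot X&=P-e^2f^2\int_q\frac{{\rm Re}(u^*w)}{q^2}\;,\label{Ham1}\\
\dot P&=-\bigl(V+3e^2cV-2\epsilon\dot{\mathcal H}\bigr)X
-e^2f^2\int_q\frac{{\rm Re}(\dot u^*w)}{q^2}\;.\label{Ham2}
\end{align}
The mode equation implies $|\dot u|^2=\frac12\partial_0^2|u|^2+(q^2+V)|u|^2$.
The two integrals are therefore, respectively,
\begin{equation}
\tfrac12\dot IX-I\dot X\qquad{\rm and}\qquad
\bigl[\tfrac12\ddot I+VI+G(x;x)\bigr]X-\tfrac12\dot I\dot X\;.
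\end{equation}
Eliminating $P$ and using (\ref{Idot}) gives a local equation for the Coulomb
gauge field $X_C$,
\begin{equation}
\ddot X_C+\bigl(V+U-2\epsilon\dot{\mathcal H}\bigr)X_C
=\bigl(e^2\dot I+4\epsilon\mathcal H\bigr)\dot X_C\;. \label{CoulEq}
\end{equation}

\subsection{The Simplest Gauge}

Expectation values obey the Schwinger--Keldysh form of the effective equation
\cite{KW2}. In it, $-iB$ acts on a homogeneous function $j$ as the retarded
operator
\begin{equation}
\mathcal Bj(\eta)=-i\int_q\frac1{2q}\int_{-\infty}^\eta\!d\eta'\,
\bigl[e^{-iq(\eta-\eta')}u(\eta)u^*(\eta')-{\rm c.c.}\bigr]j(\eta')\;.
\label{calB}
\end{equation}
The divergent part of $\mathcal B$ is $c$ times the identity. Consequently
$\mathcal B(fj)=f\mathcal Bj+O(d)$, and a derivative of $f$ survives only when
it multiplies $c$.

Now act with (\ref{main}) on $X$, and move the factors of $f$ next to
$\mathcal B$. The last two terms of $\mathcal O$ leave the remainders
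$\pm c(2\dot f\dot X+\ddot fX)$, which cancel. The first term leaves
$4c\ddot fX$. Including $\delta_V$, we obtain
\begin{align}
\int\Sigma X={}&4e^2\partial_0(f^2\mathcal B\dot X)
+e^2(\partial^2-V)(f^2\mathcal BX)\nonumber\\
&+\bigl[e^2f^2G(x;x)+3e^2cV-4\epsilon\dot{\mathcal H}\bigr]X\;. \label{SigX}
\end{align}
The time integral in $\mathcal B\dot X$ can be done for any $V$. Since
$\dot w=-q^2Xu$,
\begin{equation}
e^{iq\eta}u^*\dot X=\partial_0\Bigl[e^{iq\eta}\Bigl(\frac{iw^*}{2q}
+\frac{Xu^*}2\Bigr)\Bigr]\;,\qquad{\rm hence}\qquad
4\mathcal B\dot X=\dot IX-2I\dot X\;.
\end{equation}
Call the field in this gauge $X_S$, and set $Y\equiv X_S-e^2f^2\mathcal BX_S$.
With (\ref{Idot}) and (\ref{SigX}) the effective equation becomes
\begin{equation}
\ddot Y+\bigl(V+U-4\epsilon\dot{\mathcal H}\bigr)Y
=\bigl(e^2\dot I+8\epsilon\mathcal H\bigr)\dot Y\;.
\end{equation}
The substitution $Y=(1+2\epsilon\ln a)X_C$ turns this into (\ref{CoulEq}).
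Thus, for any scale factor,
\begin{equation}
X_S=\bigl(1+2\epsilon\ln a+e^2f^2\mathcal B\bigr)X_C\;. \label{map}
\end{equation}
The two computations are independent, so this also tests the cancellation of
the $\dot{\mathcal H}$ terms in section 3.3.

\subsection{Solutions on de Sitter}

Set $\tau\equiv-\eta=1/Ha$ and
\begin{equation}
V=\frac v{\tau^2}\;,\qquad v\equiv\frac14-\nu^2\;,\qquad
\nu^2=\frac94-\frac{m^2}{H^2}-12\xi\quad{\rm at}\ D=4\;.
\end{equation}
We take $\nu$ either imaginary and nonzero, or in $0<\nu<\frac32$. For now we
also assume that $4\nu$ is not an integer. The free condensate is
$X=b_-X_-+b_+X_+$, with $X_\pm\equiv\tau^{\frac12\pm\nu}$. The Bunch--Davies
modes are
\begin{equation}
u=\sqrt{\frac\tau\pi}\,K_\nu(\kappa\tau)
=\sum_\pm\alpha_\pm X_\pm\bigl[1+O(q^2\tau^2)\bigr]\;,\qquad
\alpha_\pm\equiv\frac{\Gamma(\mp\nu)}{2\sqrt\pi}\Bigl(\frac\kappa2\Bigr)^{\pm\nu},
\label{modes}
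\end{equation}
where $\kappa\equiv-iq$. An overbar will mean $\kappa\to\bar\kappa=iq$ at fixed
$\nu$, so that $u^*=\bar u$ and $w^*=\bar w$.

We need two standard integrals \cite{GRy}, continued analytically in their
parameters,
\begin{align}
\int_0^\infty\!dz\,z^{p-1}K_r(z)K_s(z)&=\frac{2^{p-3}}{\Gamma(p)}
\prod_{\pm,\pm}\Gamma\Bigl(\frac{p\pm r\pm s}2\Bigr)\;,\label{KK}\\
\int_0^\infty\!dz\,z^{p-1}e^{-z}K_r(z)&=
\frac{\sqrt\pi\,\Gamma(p+r)\Gamma(p-r)}{2^p\,\Gamma(p+\frac12)}\;.\label{eK}
\end{align}

First ignore the cutoff. The coincident Bunch--Davies propagator in $D$
dimensions is
\begin{equation}
\mathcal G_D=\frac{\tau^{2-D}\,\Gamma(1-\frac D2)}{(4\pi)^{D/2}}\,
\frac{\Gamma(\frac{D-1}2+\nu)\Gamma(\frac{D-1}2-\nu)}
{\Gamma(\frac12+\nu)\Gamma(\frac12-\nu)}\;.
\end{equation}
The factor $1/q^2$ in $I$ lowers the dimension by two, so
$I=\mathcal G_{D-2}/[2\pi(D-3)]$. Define
\begin{equation}
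L\equiv\ln\frac{\mu^2}{H^2}\;,\qquad
\Psi\equiv\psi\bigl(\tfrac32+\nu\bigr)+\psi\bigl(\tfrac32-\nu\bigr)\;,
\end{equation}
where $\psi$ is the digamma function. Expanding in $d$ gives
\begin{equation}
f^2G(x;x)=V\Bigl[c+\frac{\Psi-1-L}{16\pi^2}\Bigr]\;,\qquad
f^2I=-2\Bigl[c+\frac{\Psi-v^{-1}-2-L}{16\pi^2}\Bigr]\;.
\end{equation}
Because $f^2I$ is constant, (\ref{Idot}) gives $e^2\dot I=-4\epsilon\mathcal H$,
and the right side of (\ref{CoulEq}) vanishes. Equation (\ref{U}) gives
$U=\epsilon V(7+3L-3\Psi)$. The Coulomb gauge equation is then the free one with
$\nu^2\to\nu^2-\epsilon h$, where
\begin{equation}
h(\nu)\equiv\Bigl(\frac14-\nu^2\Bigr)\bigl(7+3L-3\Psi\bigr)-2\;. \label{h}
\end{equation}

Restoring the cutoff subtracts the term-by-term integral of the series
(\ref{modes}) over $q<q_0$. This adds to the equation terms of relative size
$(q_0\tau)^{n+2j\nu}$, with $n=1,3,\dots$ and $j=0,\pm1$. Since $4\nu$ is not an
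integer, none of them resonates with $X_\pm$, so they generate no logarithm.
The solution that begins as $X_-$ therefore gives
$\langle\varphi\rangle\propto a^{-\Delta_C}$, with
\begin{equation}
\Delta_C=\frac32-\nu+\frac{\epsilon h}{2\nu}\;. \label{DC}
\end{equation}

For the simplest gauge we need the logarithm in $\mathcal BX_-$. The method for
finding it will be used again in section 5. By scale invariance the integrals
in question are a power of $\tau$ times $\int_{q_0\tau}^\infty dz\,z^{d-1}F(z)$,
where $z=q\tau$. The function $F$ has a convergent expansion $\sum_pF_pz^p$, so
\begin{equation}
\int_{q_0\tau}^\infty\!dz\,z^{d-1}F(z)={\rm const}-F_0\ln(q_0\tau)
-\sum_{p\neq0}\frac{F_p}{p}(q_0\tau)^p\;. \label{log}
\end{equation}
The ultraviolet pole sits in the constant. The logarithm is fixed by the term
of the integrand that scales as $d^3q/q^3$, and it can be evaluated at $D=4$.

In (\ref{calB}) write the time integral as $\int_0^\infty d\tau'-\int_0^\tau d\tau'$.
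The second piece gives only powers $p=n+2j\nu$ with $n\geq1$ and $|j|\leq1$,
and these are nonzero. In the first piece, $p=0$ comes only from replacing
$e^{-iq\eta}u$ by $\alpha_-X_-$. Formula (\ref{eK}) gives
\begin{equation}
\alpha_-\int_0^\infty\!d\tau\,e^{-\bar\kappa\tau}\bar uX_-
=\alpha_-\,\frac{2^{\nu-2}\bar\kappa^{\nu-2}\Gamma(2-2\nu)}{\Gamma(\frac52-\nu)}
=-\frac{e^{i\pi\nu}}{4q^2(\frac32-\nu)\sin\pi\nu}\;.
\end{equation}
The logarithm in $e^2\mathcal BX_-$ is therefore
$-2\epsilon X_-\ln(a)/(\frac32-\nu)$. By (\ref{map}), the exponent in the
simplest gauge is
\begin{equation}
\Delta_S=\frac32-\nu+\epsilon\Bigl[\frac h{2\nu}-2+\frac2{\frac32-\nu}\Bigr]\;.
\label{DS}
\end{equation}
The solutions that begin as $X_+$ follow from $\nu\to-\nu$. The exponents
(\ref{DC}) and (\ref{DS}) differ, although the renormalized parameters are the
same.

\section{Gauge Independent Exponents}

The operator $\varphi^*\varphi=\frac12a^{2-D}(\chi_1^2+\chi_2^2)$ is gauge
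invariant, so we are free to evaluate it in Coulomb gauge. We subtract its
value in the state with $X=0$. What remains is $X_C^2$, together with the
change that the condensate induces in the fluctuations.

\subsection{The Induced Fluctuations}

At order $e^2$ only the last term of (\ref{HC}) can change the fluctuations of
the scalar in an $X$-dependent way. The condensate does not couple to the cubic
vertex, and a seagull with two factors of $X$ has no scalar legs left. With
$\rho\to Xp_2-\dot X\chi_2$, the Coulomb term is quadratic in $\chi_2$ and
$p_2$. It leaves the variance of $\chi_1$ unchanged. First order perturbation
theory gives
\begin{equation}
\delta\langle\chi_2^2\rangle=ie^2\int_q\frac1{q^2}\Bigl[\bar u^2(\eta)
\int_{-\infty}^\eta\!d\eta'\,f'^2w^2(\eta')-{\rm c.c.}\Bigr]\;. \label{noise}
\end{equation}
At large $q$ the integrand tends to $e^2f^2X^2/4q^3$. The divergence is thus a
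constant multiple of $X^2$, which affects only the overall normalization.
Equations (\ref{CoulEq}) and (\ref{noise}) determine the condensate part of
$\langle\varphi^*\varphi\rangle$ at this order for any scale factor.

On de Sitter, $w=b_-w_-+b_+w_+$. The identity
$\partial_z(z^{\mp\nu}K_\nu)=-z^{\mp\nu}K_{1\pm\nu}$ gives
\begin{equation}
w_\pm=\frac\kappa{\sqrt\pi}\,\tau^{1\pm\nu}K_{1\pm\nu}(\kappa\tau)\;.
\end{equation}
The coefficient of each product $b_\sigma b_{\sigma'}$ in (\ref{noise}) is
$X_\sigma X_{\sigma'}$ times an integral of the form (\ref{log}).

Split the time integral as before. The piece $\int_0^\tau$ gives powers
$p=n+2j\nu$ with $n$ odd and $|j|\leq2$. The piece $\int_0^\infty$ gives powers
with $n$ even and $|j|\leq2$. Because $4\nu$ is not an integer, $p=0$ requires
$n=j=0$. This selects the term $\bar\alpha_\sigma\bar\alpha_{\sigma'}X_\sigma X_{\sigma'}$
of $\bar u^2$, multiplied by
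$W_{\sigma\sigma'}\equiv\int_0^\infty d\tau\,w_\sigma w_{\sigma'}$.
From (\ref{KK}) and the duplication formula,
\begin{equation}
W_{--}=\frac{\kappa^{2\nu-1}\,\Gamma(\frac32-\nu)\Gamma(\frac52-2\nu)}{4\,\Gamma(2-\nu)}\;,
\qquad W_{+-}=\frac3{8\kappa}\Gamma\bigl(\tfrac32+\nu\bigr)\Gamma\bigl(\tfrac32-\nu\bigr)\;.
\end{equation}
The integral $W_{++}$ is $W_{--}$ with $\nu\to-\nu$.

Now use $\kappa^{2\nu-1}\bar\kappa^{-2\nu}=ie^{-2\pi i\nu}/q$ and the reflection
formula, in the form
$\Gamma(\frac52-2\nu)\cos2\pi\nu=\pi/\Gamma(2\nu-\frac32)$. The results are
\begin{align}
i\bigl[\bar\alpha_-^2W_{--}-\alpha_-^2\bar W_{--}\bigr]&=-\frac{N(\nu)}{8q}\;,\\
2i\bigl[\bar\alpha_+\bar\alpha_-W_{+-}-\alpha_+\alpha_-\bar W_{+-}\bigr]&=-\frac{N_0(\nu)}{8q}\;,
\end{align}
where
\begin{equation}
N(\nu)\equiv\frac{4^\nu\,\Gamma^2(\nu)\,\Gamma(\frac32-\nu)}
{\Gamma(2-\nu)\,\Gamma(2\nu-\frac32)}\;,\qquad
N_0(\nu)\equiv-\frac{6\pi(\frac14-\nu^2)}{\nu\sin2\pi\nu}\;. \label{N}
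\end{equation}
The measure $\int_qq^{-3}$ supplies $\ln(a)/2\pi^2$. Hence the logarithms in
(\ref{noise}) are
\begin{equation}
-\epsilon\ln(a)\Bigl[N(\nu)\,b_-^2X_-^2+2N_0(\nu)\,b_-b_+X_-X_+
+N(-\nu)\,b_+^2X_+^2\Bigr]\;. \label{noiselog}
\end{equation}

\subsection{The Result}

We add (\ref{noiselog}) to $X_C^2$. The shifts (\ref{DC}) of the two Coulomb
gauge exponents are opposite, so they cancel in the cross term. Through order
$e^2$,
\begin{equation}
\langle\varphi^*\varphi\rangle-\langle\varphi^*\varphi\rangle_{X=0}
=\frac{H^2}2\Bigl[b_-^2\tau^{\Delta_-}+2b_-b_+\tau^{\Delta_0}
+b_+^2\tau^{\Delta_+}\Bigr]+e^2\mathcal R\;. \label{result}
\end{equation}
Here $\mathcal R$ is a series of pure powers of $\tau$, with no logarithms, and
\begin{equation}
\Delta_\mp=3\mp2\nu+\epsilon\Bigl[\pm\frac{h(\nu)}\nu+N(\pm\nu)\Bigr]\;,\qquad
\Delta_0=3+\epsilon N_0(\nu)\;. \label{Delta}
\end{equation}

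In the two cases of most interest the remainder can be eliminated. For
imaginary $\nu$, the terms of $\mathcal R$ with $n=0$ only redefine the three
amplitudes in (\ref{result}). All its other terms vanish as $q_0\to0$.

For real $\nu$ the dominant solution is $b_+=0$. In that case $w$ contains only
the powers $q^\nu$ and $q^{2-\nu}$, times series in $q^2$. The integrals in
(\ref{Ham1}--\ref{Ham2}) then converge in the infrared for $\nu<\frac32$. In
(\ref{noise}), the powers $p=5-4\nu,\,7-4\nu,\dots$ have real coefficients and
cancel against the conjugate. Every other nonzero power is at least
$\min(1,2\nu,3-2\nu)$. So again, apart from a change of amplitude, $\mathcal R$
vanishes as $q_0\to0$. The integrands are analytic in $\nu$, and therefore the
formula for $\Delta_-$ holds on the whole interval $0<\nu<\frac32$, including
the points at which $4\nu$ is an integer.

\subsection{Four Checks}

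\subsubsection{Conformal coupling}

At $\nu=\frac12$ we have $h=-2$, $N=-2$ and $N_0=-6$. Thus
$\Delta_-=2-6\epsilon$ and $\Delta_0=3-6\epsilon$. The theory is conformally
invariant at this order, and $-6\epsilon$ is the flat space anomalous dimension
of $\varphi^*\varphi$, as one can read off from $\delta_V$. These are therefore
the correct dimensions for $\varphi^*\varphi$ and its time derivative. The
exponent $\Delta_+$ offers no test here, because the power $p=2-4\nu$ vanishes.

\subsubsection{Minimal coupling}

Put $\nu=\frac32-s$ and let $s\to0$. Then
\begin{equation}
\frac h\nu=-\frac4s-\frac43-4L-8\gamma_E+O(s)\;,\qquad N=\frac4s+O(s)\;.
\end{equation}
The poles cancel, leaving
\begin{equation}
\Delta_-=-\epsilon\bigl(\tfrac43+4L+8\gamma_E\bigr)\;. \label{MMC}
\end{equation}

Lorenz gauge provides an independent derivation. There a constant field does
not couple to the cubic vertex. It excites no fluctuations, and it feels only
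the seagull and the counterterm. The coincident photon propagator is
$\gamma(0)g_{\mu\nu}$, with \cite{PTW}
\begin{align}
\gamma(0)={}&\frac{D-1}{2(D-3)}\frac{H^{D-2}}{(4\pi)^{D/2}}
\frac{\Gamma(D-1)}{\Gamma(\frac D2+1)}\nonumber\\
&\times\Bigl[\psi\bigl(2-\tfrac D2\bigr)-\psi\bigl(\tfrac D2-1\bigr)
+\psi(D-1)-\psi(2)\Bigr]\;.
\end{align}
Expanding in $d$,
\begin{equation}
e^2D\gamma(0)=H^2\bigl[6e^2c+\epsilon(7-6L-12\gamma_E)\bigr]\;. \label{Lor}
\end{equation}
Minimal coupling means $v=-\frac14D(D-2)$, so the counterterm $3e^2cvH^2$ equals
$-H^2(6e^2c+9\epsilon)$. The net mass-squared is
$m^2_{\rm eff}=-\epsilon H^2(2+6L+12\gamma_E)$. The corresponding exponent
$2m_{\rm eff}^2/3H^2$ is exactly (\ref{MMC}).

\subsubsection{Heavy scalars}

For $m\gg H$ take $\nu\simeq-im/H$. The function $h$ then replaces $m^2$ by
\begin{equation}
m_{\rm pole}^2=m^2\Bigl[1+\epsilon\Bigl(7+3\ln\frac{\mu^2}{m^2}\Bigr)\Bigr]\;,
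\end{equation}
which is the flat space pole mass. Stirling's formula gives
$N\simeq-4\sqrt{-2\pi\nu}$, so
\begin{equation}
\Delta_-\simeq3+\frac{2im_{\rm pole}}H-\frac{e^2(1+i)}{4\pi^{3/2}}\sqrt{\frac mH}\;.
\label{heavy}
\end{equation}

The last term can be checked in quantum mechanics. The separation of a
nonrelativistic particle and antiparticle is governed by the Hamiltonian
\begin{equation}
\frac{p^2}m-\frac14mH^2r^2-\frac{e^2}{4\pi r}\;.
\end{equation}
Without the Coulomb term, its lowest outgoing state is the oscillator ground
state with $\omega=-iH$. In that state $\langle1/r\rangle=\sqrt{2m\omega/\pi}$.
The first order energy shift $\delta E=-e^2\langle1/r\rangle/4\pi$ changes the
exponent by $i\delta E/H$, in agreement with (\ref{heavy}).

\subsubsection{The threshold $\nu=0$}

The three exponents merge at $\nu=0$. Their sum is a coefficient of the cubic
that they solve, and it should remain finite. It does, because
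$N(\nu)+N(-\nu)=3/4\nu^2+O(1)$ while $N_0=-3/4\nu^2+O(1)$.

\section{Discussion}

Expression (\ref{Mren}) gives the renormalized one loop self-mass of a charged
scalar for any mass, any curvature coupling and any spatially flat expansion
history. Its only input is the four dimensional free propagator. The massless
de Sitter results obtained in the same gauge by Kahya and Woodard \cite{KW1}
are two special cases. For homogeneous fields the effective equation reduces to
the ordinary differential equation (\ref{CoulEq}), through the relation
(\ref{map}).

On de Sitter, the exponents of $\langle\varphi\rangle$ depend on the gauge. The
gauge independent exponents of $\varphi^*\varphi$ are
\begin{align}
\Delta_-(\nu)&=3-2\nu+\frac{e^2}{16\pi^2}\Biggl\{
\frac{4^\nu\,\Gamma^2(\nu)\,\Gamma(\frac32-\nu)}{\Gamma(2-\nu)\,\Gamma(2\nu-\frac32)}
-\frac2\nu\nonumber\\
&\qquad+\frac{\frac14-\nu^2}\nu\Bigl[7+3\ln\frac{\mu^2}{H^2}
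-3\psi\bigl(\tfrac32+\nu\bigr)-3\psi\bigl(\tfrac32-\nu\bigr)\Bigr]\Biggr\}\;,\\
\Delta_+(\nu)&=\Delta_-(-\nu)\;,\\
\Delta_0(\nu)&=3-\frac{3e^2}{8\pi}\,\frac{\frac14-\nu^2}{\nu\sin2\pi\nu}\;,
\end{align}
with $\nu$ defined by the $\overline{\rm MS}$ parameters at the scale $\mu$.

One consequence concerns the massless theory. In the limit $\nu\to\frac32$,
equations (\ref{DS}) and (\ref{Delta}) give $\Delta_-=2\Delta_S+4\epsilon$.
Suppose $\xi$ is adjusted so that the mode function of the simplest gauge is
constant at late times. The condensate part of $\varphi^*\varphi$ then decays as
$a^{-e^2/4\pi^2}$, which corresponds to a mass-squared of $3e^2H^2/8\pi^2$.
Making the same adjustment in Lorenz gauge gives $\Delta_-=0$. The two
adjustments described in \cite{KW2} therefore define physically different
theories.

The published counterterms confirm this number. In the simplest gauge,
\cite{KW2} adds $-5\epsilon/12$ to the $\delta\xi$ of \cite{KW1} evaluated at
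their scale $\mu=H/2$. The total is
\begin{equation}
\delta\xi\,R=-\epsilon H^2\Bigl[\frac{12}d+6\ln\frac{H^2}{4\pi}-6\gamma_E+1\Bigr]\;.
\end{equation}
Cancelling (\ref{Lor}) requires $7$ in place of the final $1$. The difference is
$6\epsilon H^2=3e^2H^2/8\pi^2$.

A second consequence concerns heavy scalars. Electrostatic attraction slows the
separation of a pair, and by (\ref{heavy}) it lowers both the frequency and the
damping rate of $\varphi^*\varphi$. The effect is enhanced by $\sqrt{m/H}$ and
is absent from both $\Delta_C$ and $\Delta_S$. Perturbation theory for it
requires $e^2\sqrt{m/H}\ll1$. In contrast, the correction to $\Delta_0$ is
positive and is suppressed by the Boltzmann factor $e^{-2\pi m/H}$.

The exponents have been derived as the coefficients of the order $e^2$
logarithms for a homogeneous, neutral condensate. We have not shown that higher
loops exponentiate these logarithms. We expect the same exponents to govern the
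vacuum correlator of $\varphi^*\varphi$ at large separation, and hence the
signals that charged pairs leave in primordial non-Gaussianity \cite{AHM}.
Establishing this would require extending section 5 to nonzero momentum, for
which the self-mass (\ref{Mren}) is one ingredient.

\end{document}
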